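\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\pD}{{}^p\!D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Degeneracy loci for signed permutations]{Connectedness of degeneracy loci \\ for signed permutations}
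\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, connectedness, and Lefschetz theorems for the degeneracy loci of two isotropic flags in a symplectic or orthogonal vector bundle. Under an ampleness hypothesis, the locus of any signed permutation is nonempty when its expected dimension is nonnegative, and connected when that dimension is positive. For flags in general position, we determine its intersection cohomology below the middle degree. As an application, pointed Prym--Brill--Noether loci of positive expected dimension are connected, and are irreducible for a general curve.
\end{abstract}

\maketitle

\section*{Introduction}

A map of vector bundles $E\to F$ on a projective variety drops rank along a {\em degeneracy locus}. The basic fact about the topology of this locus is a theorem of Fulton and Lazarsfeld \cite{fl}: if $\Hom(E,F)$ is ample, the locus is nonempty when its expected dimension is nonnegative, and connected when its expected dimension is positive.

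In the other classical types, degeneracy loci come from a pair of isotropic flags, and they are indexed by signed permutations. Formulas for their classes have been studied extensively \cite{pr,af}, and in types B and C Anderson's {\em essential set} gives the minimal rank conditions defining them \cite{an}. Here we prove the analogue of the Fulton--Lazarsfeld theorem for every signed permutation, in types B, C, and D.

Let $X$ be an irreducible complex projective variety. Let $V$ be a vector bundle on $X$ with a nondegenerate form, symplectic or symmetric, taking values in a line bundle $L$. We are given flags of isotropic subbundles
\[
 V\supset E_1\supset\cdots\supset E_p \qquad\text{and}\qquad V\supset F_1\supset\cdots\supset F_q,
\]
where $E_1$ and $F_1$ are maximal isotropic and the ranks drop by one at each step. Each Schubert condition $w$ on the relative position of these flags defines a locus $\Omega_w\subseteq X$, of expected codimension $\ell(w)$. Our hypothesis is that
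\begin{equation}\label{e.ample}
 \Hom(E_1,V/F_q) \quad\text{and}\quad \Hom(E_1,E_1/E_p) \quad\text{are ample.} \tag{$*$}
\end{equation}
The second condition is vacuous when $p=1$.

\begin{thmA}[Corollary~\ref{c.connected}]
Assume \eqref{e.ample}. Then $\Omega_w$ is nonempty if $\dim X\geq\ell(w)$, and connected if $\dim X>\ell(w)$.
\end{thmA}

No assumption is made on the singularities of $X$ or on the actual dimension of $\Omega_w$. Every signed permutation occurs for suitable $p$ and $q$, and its essential set tells how small these can be taken (\S\ref{ss.schubert}). The simplest case concerns two Lagrangian subbundles $E$ and $F$ of a symplectic bundle. If $E^*\otimes F^*\otimes L$ is ample, the locus where $\dim(E\cap F)\geq r$ is connected as soon as $\dim X>\binom{r+1}{2}$.

The hypothesis holds for the flags that arise on Prym varieties, and this has the following consequence (Corollary~\ref{c.prym}).

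\begin{cor*}
A pointed Prym--Brill--Noether locus of positive expected dimension is connected, for every curve, \'etale double cover, and marked point. For a general such triple it is irreducible.
\end{cor*}

Theorem~A is the degree zero part of a Lefschetz theorem. The locus $\Omega_w$ is modelled on a Schubert variety $Y_w$ in an isotropic flag variety $Y$. Let
\[
 M_w = IH^*(Y_w)\,/\,H^{>0}(Y)\cdot IH^*(Y_w)
\]
be the graded space of generators of its intersection cohomology.

\begin{thmB}[Corollary~\ref{c.ih}]
Assume \eqref{e.ample}, and suppose $X$ is nonsingular and the flags are in general position along $\Omega_w$. For $j<\dim X-\ell(w)$,
\[
 IH^j(\Omega_w)\cong\bigoplus_i H^{j-i}(X)\otimes M_w^i .
\]
\end{thmB}

\noindent
By duality, this determines all intersection Betti numbers of $\Omega_w$ except the middle one.

The closest earlier work is that of Debarre \cite{de}, who extended the method of \cite{fl} to Lefschetz theorems and also took up even orthogonal bundles. Connectedness in type D with $p=q=1$, and for unpointed Prym--Brill--Noether loci, goes back to him. Symmetric maps of vector bundles were studied by Tu \cite{tu} and Harris and Tu \cite{ht}. They form the very special case of the symplectic theory in which $V$ splits and $E_1$ is a graph, and Theorem~A applies to them in every rank.

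For general isotropic flags there is no such linear model. The locus $\dim(E\cap F)\geq r$ is still a rank locus of the map $E\to V/F$, but a theorem about arbitrary maps assigns it codimension $r^2$ instead of $\binom{r+1}{2}$. Nor can one raise $r$ one step at a time, as is possible for symmetric maps \cite{il,gr}: the required bound is false for Lagrangian subbundles (Example~\ref{ex.constant}).

Our proof starts by imposing a condition of {\em half} the rank. We consider subspaces of $E\cap F$ of dimension about $r/2$. These are parametrized by a zero locus with a large excess, which maps to $X$ with large fibers. The two defects cancel exactly, and the intersection complex of the desired locus appears as an extreme summand in the decomposition theorem. We then pass to arbitrary signed permutations by moving the two flags, without losing a degree.

Some of the tools are standard. Ampleness enters through the affine variety used by Sommese \cite{so} and in \cite{fl}. We combine it with the Fourier--Sato transform \cite{br,ks}, and we move flags with the usual Hecke operators \cite{sp}. We do not know an analogue of Theorem~A for the exceptional groups, or of Theorem~B with integer coefficients.

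\medskip
\noindent
{\it Notation.}
Sheaves and cohomology have complex coefficients, and all functors are derived. For an irreducible variety $S$, we write $IC_S$ for the perverse intersection complex, and $I_S=IC_S[-\dim S]$, so that $IH^*(S)=H^*(S,I_S)$. The complex $I_S$ lives in degrees $\geq0$, and $\mathcal H^0(I_S)=\nu_*\C$, where $\nu$ is the normalization. Equivariant complexes are objects of the derived category of \cite{bl}. We use three facts from \cite{bbd}.
\begin{itemize}
\item[(P1)] If $S$ is affine and $K\in\pD^{\geq0}(S)$, then $H^i_c(S,K)=0$ for $i<0$. On any variety, restriction to the zero set of a function sends $\pD^{\geq0}$ to $\pD^{\geq-1}$ \cite[\S4.1]{bbd}.
\item[(P2)] If $\mu$ is a $\PP^1$-bundle and $K$ is a simple perverse sheaf on its total space, then either $\mu_*K$ is perverse or $K$ is pulled back from the base \cite[4.2.4--4.2.6]{bbd}.
\item[(P3)] If $g$ is projective and $K$ is simple perverse of geometric origin, then $g_*K\cong\bigoplus_j K^j[-j]$. The $K^j$ are semisimple perverse of geometric origin, they vanish when $|j|$ exceeds the largest fiber dimension, and $K^j\cong K^{-j}$ \cite[4.2.4, 6.2.5, 6.2.10]{bbd}. The decomposition also holds equivariantly \cite[5.3]{bl}.
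\end{itemize}

\section{Defining the loci}\label{s.loci}

\subsection{Schubert varieties and degeneracy loci}\label{ss.schubert}

The bundle $V$ is orthogonal of rank $2n+1$ (type B), symplectic of rank $2n$ (type C), or orthogonal of rank $2n$ (type D). The bundles $E_i$ and $F_i$ have rank $n+1-i$, and $1\leq p,q\leq n$.

Fix a vector space $\sV$ with a form of the same type, and an isotropic flag $\sF_1\supset\cdots\supset\sF_q$ in it. Let $G$ be the identity component of the group of similitudes of $\sV$, and let $\mathsf L$ be the one-dimensional representation in which the form takes values. The similitudes preserving $\sF_\bullet$ form a parabolic subgroup $P\subset G$. The frames identifying $(\sV,\mathsf L,\sF_\bullet)$ with fibers of $(V,L,F_\bullet)$ form a principal $P$-bundle $\widetilde X\to X$. The flag $E_\bullet$ gives an equivariant map
\[
 u\colon\widetilde X\to Y,
\]
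where $Y$ is the variety of isotropic flags $\sE_1\supset\cdots\supset\sE_p$, or one of its two components in type D.

The group $P$ has finitely many orbits on $Y$. Their closures are Schubert varieties $Y_w$, which are normal, and we write $\ell(w)$ for the codimension of $Y_w$. The \define{degeneracy locus} is the closed set
\[
 \Omega_w=u^{-1}(Y_w)/P\subseteq X .
\]
The stabilizer of a point of $Y$ is an intersection of two parabolic subgroups, so it is connected. The simple equivariant perverse sheaves on $Y$ are therefore the $IC_{Y_w}$.

In types B and C, the connection with rank conditions is as follows. Put $F_{-j}=F_{j+1}^\perp$. By \cite[Theorem~A and \S4]{an}, the locus of a signed permutation $w$ is defined by
\[
 \dim(E_i\cap F_j)\geq k \qquad\text{for } (k,i,j)\in\Ess(w).
\]
If all these triples have $i\leq p$ and $-q<j\leq q$, the conditions define one of the varieties $Y_w$, and $\ell(w)$ is the length of $w$.

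\subsection{The Lefschetz theorem}

An equivariant complex $K$ on $Y$ pulls back to $\widetilde X$ and descends to a complex $K_X$ on $X$. We use the same subscript for equivariant vector bundles on $Y$ and for complexes on them. Put $R=H_P^*(Y)$, and
\begin{gather*}
 H(K)=H^*_P(Y,K),\qquad M(K)=H(K)/R^{>0}H(K),\\
 H_X(K)=H^*(X,I_X\otimes K_X).
\end{gather*}
Pullback and cup product give a map $\alpha\colon IH^*(X)\otimes_R H(K)\to H_X(K)$. A graded linear section $\sigma\colon M(K)\to H(K)$ of the quotient map then gives
\[
 \beta_\sigma\colon IH^*(X)\otimes_\C M(K)\to H_X(K).
\]
Write $I_w=I_{Y_w}$. Since $IH^*(Y_w)$ and $H^*(Y)$ vanish in odd degrees, both are equivariantly formal, and so $M(I_w)=M_w$.

\begin{theorem}\label{t.main}
Assume \eqref{e.ample}. For every $w$ and every $\sigma$, the map
\[
 \beta_\sigma\colon IH^*(X)\otimes M_w\to H^*(X,I_X\otimes(I_w)_X)
\]
is bijective in degrees less than $\dim X-\ell(w)$, and injective in degree $\dim X-\ell(w)$.
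\end{theorem}

We prove this in \S\ref{s.proof}, and first deduce Theorems~A and~B.

\begin{corollary}\label{c.connected}
Assume \eqref{e.ample}. The locus $\Omega_w$ is nonempty if $\dim X\geq\ell(w)$, and connected if $\dim X>\ell(w)$.
\end{corollary}

\begin{proof}
In degree zero the source of $\beta_\sigma$ is one-dimensional. Since $Y_w$ is normal, $\mathcal H^0(I_w)$ is the constant sheaf on $Y_w$. So the target is $H^0(\nu^{-1}\Omega_w)$, where $\nu$ is the normalization of $X$. This space is nonzero if $\dim X\geq\ell(w)$, and one-dimensional if $\dim X>\ell(w)$.
\end{proof}

The flags are \define{in general position along $\Omega_w$} if $u$ is smooth along $u^{-1}(Y_w)$. For nonsingular $X$, this says that $u$ is transverse to every orbit in $Y_w$. In that case $I_X=\C_X$, and $(I_w)_X$ is the intersection complex of $\Omega_w$, beginning in degree zero. This proves the following.

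\begin{corollary}\label{c.ih}
Assume \eqref{e.ample}. If $X$ is nonsingular and the flags are in general position along $\Omega_w$, then $H^*(X)\otimes M_w\to IH^*(\Omega_w)$ is bijective in degrees less than $\dim X-\ell(w)$, and injective in that degree. \qed
\end{corollary}

\subsection{Two examples}

The first shows that some hypothesis involving the smaller members of the flags is needed.

\begin{example}
On $X=\PP^1\times\PP^4$, let $U=\mathcal O(-1,-1)^{\oplus2}$, and give $V=U\oplus U^*$ its symplectic form. Take $E_1=F_1=U$, so that $\Hom(E_1,V/F_1)$ is ample. Let $E_2\subset U$ be a general constant line, and let $F_2\subset U$ be given by a map $\PP^1\to\PP^1$ of degree two. For $w=\bar1\,\bar2$, of length $4$, the locus $\Omega_w=\{E_2=F_2\}$ consists of two disjoint copies of $\PP^4$.
\end{example}

The second shows how Lagrangian loci differ from symmetric ones. Suppose a nonzero symmetric map $U\to U^*\otimes L$ has constant corank one, with $S^2U^*\otimes L$ ample. Then $\dim X\leq1$ \cite[Theorem~1.2]{gr}.

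\begin{example}\label{ex.constant}
Let $W=\C^3$, and let $X$ be a general surface of high degree in the variety of flags $U_1\subset U_2\subset W$. Put $L=U_1\otimes(U_2^\perp)^{-1}$, and give $W\oplus(W^*\otimes L)$ its $L$-valued symplectic form. The Lagrangian subbundles $U_i\oplus(U_i^\perp\otimes L)$, for $i=1,2$, meet in
\[
 U_1\oplus(U_2^\perp\otimes L)=U_1\oplus U_1 .
\]
Let $\Delta$ be the diagonal in this sum, and $V=\Delta^\perp/\Delta$. We obtain Lagrangian subbundles $E\cong U_2$ and $F\cong U_1^\perp\otimes L$ of $V$, with $\dim(E\cap F)=1$ at every point.

The dual of $\Hom(E,V/F)$ is $U_2\otimes U_1^\perp\subset W\otimes W^*$. A fixed nonzero tensor lies in this subbundle only along a subset of some curve $\{v\in U_2,\ \xi\in U_1^\perp\}$, with $v$ and $\xi$ nonzero. These curves form a bounded family, so $X$ contains no component of any of them. Hence $\PP(U_2\otimes U_1^\perp)\to\PP(W\otimes W^*)$ is finite, and $\Hom(E,V/F)$ is ample, although $\dim X=2$.
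\end{example}

\section{Lefschetz complexes and ample bundles}\label{s.tools}

This section gives a way to deduce the conclusion of Theorem~\ref{t.main} for one complex from the same conclusion for another. Everything in it applies for any $p$. When $p=1$ we write $\Lambda$ in place of $Y$, so $\Lambda$ is the Grassmannian of maximal isotropic subspaces (one component, in type D). In general there is a flag bundle $\rho\colon Y\to\Lambda$.

\subsection{Formal properties}

\begin{definition}
Let $d=\dim X-\dim Y$. A map of graded vector spaces is a \define{Lefschetz map} if it is bijective in degrees less than $d$ and injective in degree $d$. An equivariant complex $K$ on $Y$ is \define{Lefschetz} if $\beta_\sigma$ is a Lefschetz map for some section $\sigma$.
\end{definition}

Since $IC_{Y_w}=I_w[\dim Y-\ell(w)]$, Theorem~\ref{t.main} says that each $IC_{Y_w}$ is Lefschetz.

\begin{lemma}\label{l.formal}\leavevmode
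\begin{enumerate}
\item If $K$ is Lefschetz, then $\beta_\sigma$ is a Lefschetz map for every $\sigma$.
\item All shifts of the constant sheaf are Lefschetz. The class of Lefschetz complexes is closed under finite sums, direct summands, and shifts $K\mapsto K[-k]$ with $k\geq0$.
\item If $K$ is Lefschetz on $\Lambda$, then $\rho^*K[\dim Y-\dim\Lambda]$ is Lefschetz on $Y$.
\item Let $\theta\colon K\to K'$ be a morphism such that $H(\theta)$ is surjective and $H_X(\theta)$ is a Lefschetz map. If $K$ is Lefschetz, so is $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\beta_\sigma=\alpha\gamma_\sigma$, where
\[
 \gamma_\sigma\colon IH^*(X)\otimes M(K)\to IH^*(X)\otimes_RH(K)
\]
is surjective by Nakayama's lemma. If $\beta_\sigma$ is a Lefschetz map, then $\gamma_\sigma$ is bijective in degrees at most $d$, and $\alpha$ is a Lefschetz map. By counting dimensions, every other $\gamma_{\sigma'}$ is bijective in those degrees.

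(2) For the constant sheaf, $\beta_\sigma$ is an isomorphism. The other claims follow from (1), by choosing $\sigma$ compatibly with the sum or shift.

(3) The Leray--Hirsch theorem gives $H(\rho^*K)=H_P^*(Y)\otimes_{H_P^*(\Lambda)}H(K)$. So $M(\rho^*K)=M(K)$, and also $(\rho^*K)_X=K_X$. The shift accounts for the change in $d$.

(4) Write $M(K)=M'\oplus M''$, where $M''$ is the kernel of the surjection onto $M(K')$. By right exactness, we can choose $\sigma$ with $\sigma(M'')\subseteq\ker H(\theta)$. The composite $H_X(\theta)\beta_\sigma$ is a Lefschetz map, and it kills $IH^*(X)\otimes M''$. Its restriction to $IH^*(X)\otimes M'$ is therefore a Lefschetz map. This restriction is the map $\beta$ for $K'$, with the section $H(\theta)\sigma|_{M'}$.
\end{proof}

\subsection{Half-spaces}

Let $\pi\colon N\to S$ be a vector bundle, and let $s\colon N\to\C$ be a regular function that is linear on fibers. Put $N^-=\{\operatorname{Re}s\leq0\}$. For a complex $\cG$ on $N$, define
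\[
 \Psi\cG=\pi_!\cG,\qquad \Phi\cG=\pi_!(\cG|_{N^-}),
\]
and let $\theta\colon\Psi\cG\to\Phi\cG$ be the restriction map. These are the pullbacks of the Fourier--Sato transform of $\cG$ by the sections $0$ and $s$ of $N^*$, but we need only the definitions. The functors commute with base change and satisfy the projection formula. They act on equivariant complexes when $s$ is invariant.

\begin{lemma}\label{l.compute}
Let $f\colon Z\to S$ be projective, let $Q\subseteq f^*N$ be a subbundle of rank $e$, and write $\tau\colon Q\to Z$ and $g\colon Q\to N$ for the projections. Let $Z_0\subseteq Z$ be the set of points $z$ such that $s$ vanishes on $Q_z$. If $K$ is a complex on $Z$ and $\cG=g_*\tau^*K[2e]$, then $\theta$ is the restriction map
\[
 \Psi\cG=f_*K\longrightarrow f_*(K|_{Z_0})=\Phi\cG .
\]
\end{lemma}

\begin{proof}
We have $\tau_!\C_Q=\C_Z[-2e]$. The fiber of $Q^-$ is all of $Q_z$ for $z\in Z_0$. Elsewhere it is a closed half-space, which has no compactly supported cohomology. Hence $\tau_!\C_{Q^-}=\C_{Z_0}[-2e]$. Now apply proper base change for $g$ and the projection formula.
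\end{proof}

The next statement is the only place where ampleness is used.

\begin{proposition}\label{p.transfer}
Let $N$ be a $P$-equivariant vector bundle on $Y$ with $N_X^*$ ample, and let $s$ be invariant. Let $\cG$ be a $P\times\C^*$-equivariant perverse sheaf on $N$, where $\C^*$ scales the fibers. If $\Psi\cG$ is Lefschetz and $H(\theta)$ is surjective, then $\Phi\cG$ is Lefschetz.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.formal}(4), it is enough to show that $H_X(\theta)$ is a Lefschetz map. Consider the complex
\[
 K=\pi^*I_X\otimes\cG_X[d]=\pi^*IC_X\otimes\cG_X[-\dim Y]
\]
on $N_X$. We claim that $K\in\pD^{\geq0}$. \'Etale locally on $X$, a section of $\widetilde X$ gives a map $X\to Y$, and $N_X\subset X\times N$ is the preimage of its graph. This preimage is locally defined by $\dim Y$ equations. Since $K[\dim Y]$ is the restriction of the perverse sheaf $IC_X\boxtimes\cG$, the claim follows from (P1).

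Let $N^1=\{s=1\}\subset N_X$. It is isomorphic to the complement of the zero set of $s$ in the bundle of lines $\PP(N_X)$. There $s$ is a section of the ample line bundle $\mathcal O(1)$, so $N^1$ is affine. By (P1), we have $K|_{N^1}\in\pD^{\geq-1}$, and hence $H_c^i(N^1,K)=0$ for $i<-1$.

Scaling identifies $N_X\smallsetminus N_X^-$ with $\{t\in\C\,|\,\operatorname{Re}t>0\}\times N^1$, and on this product $K$ is pulled back from $N^1$. Therefore
\[
 H_c^i(N_X\smallsetminus N_X^-,K)=H_c^{i-2}(N^1,K)=0\qquad\text{for } i\leq0 .
\]
It follows that $H^i_c(N_X,K)\to H_c^i(N_X^-,K)$ is bijective for $i<0$ and injective for $i=0$. As $X$ is compact, base change and the projection formula identify this map with $H_X(\theta)$ in degree $i+d$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

There are three steps. The first two take place on $\Lambda$, and use only the first bundle in \eqref{e.ample}. Let $\sE$ be the tautological bundle on $\Lambda$, and put
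\[
 N=\sE\otimes\sF_q^\perp\otimes\mathsf L^{-1},\qquad s(a\otimes b)=\langle a,b\rangle .
\]
Then $N_X^*=\Hom(E_1,V/F_q)$ is ample. Note that $N$ and $s$ are equivariant for the larger group $\widehat P\subset G$ which stabilizes $\sF_q$ alone.

Let $\cG$ be a $P\times\C^*$-equivariant simple perverse sheaf on $N$, of geometric origin. Call $\cG$ \define{admissible} if $\Psi\cG$ is a summand of a finite sum of shifts of the constant sheaf, and $H(\theta)$ is surjective. By Proposition~\ref{p.transfer} and Lemma~\ref{l.formal}(2), every summand of $\Phi\cG$ is then Lefschetz.

\subsection{A single rank condition}

Let $\sF$ be a $P$-stable maximal isotropic subspace containing $\sF_q$. Thus $\sF=\sF_1$, except that in type D with $q\geq2$ it may be the other maximal isotropic subspace containing $\sF_2$. Put $\epsilon=1$ in types B and C, and $\epsilon=0$ in type D. Then $\dim\Lambda=\binom{n+\epsilon}{2}$. The orbits of the stabilizer of $\sF$ on $\Lambda$ are the sets
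\[
 S_t=\{\sE\,|\,\dim(\sE\cap\sF)=t\},
\]
of codimension $\binom{t+\epsilon}{2}$. In type D, only one parity of $t$ occurs. Write $IC_t$ for the intersection complex of the closure of $S_t$.

\begin{lemma}\label{l.half}
If $S_r$ is nonempty, then $IC_r$ is a summand of $\Phi\cG$ for some admissible $\cG$.
\end{lemma}

\begin{proof}
Let $m=\lfloor(r+\epsilon)/2\rfloor$. Let $f\colon Z\to\Lambda$ be the Grassmann bundle of $m$-planes $A\subseteq\sE$, and let
\[
 Q=A\otimes\sF\otimes\mathsf L^{-1}\subseteq f^*N .
\]
This bundle has rank $mn$, and its total space has dimension $\dim\Lambda+m(2n-m)$. Put $\cG=g_*\C_Q[\dim Q]$.

The map $g$ resolves the variety of tensors of rank at most $m$ in $\sE\otimes\sF\otimes\mathsf L^{-1}$. The tensors of rank $m-j$ have codimension $j(2n-2m+j)$ in that variety, and the fibers over them have dimension $j(n-m)$. So $g$ is small, and $\cG$ is a simple perverse sheaf.

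An isotropic subspace is orthogonal to $\sF$ exactly when it lies in $\sF$. Hence $Z_0=\{A\subseteq\sE\cap\sF\}$, and Lemma~\ref{l.compute} gives
\[
 \Psi\cG=f_*\C_Z[\dim\Lambda-m^2],\qquad \Phi\cG=f_*\C_{Z_0}[\dim\Lambda-m^2].
\]
The first complex is a sum of shifts of the constant sheaf, since $f$ is a Grassmann bundle.

The variety $Z_0$ fibers over $Gr(m,\sF)$. Its fiber is the maximal isotropic Grassmannian of $A^\perp/A$, or one component of it in type D (where $m<n$). So $Z_0$ is nonsingular, with
\[
 \dim Z_0=m(n-m)+\tbinom{n-m+\epsilon}{2}=\dim\Lambda-\tbinom{m+\epsilon}{2}.
\]
By Leray--Hirsch, $H_P^*(Z_0)$ is generated over $H_P^*(\mathrm{pt})$ by the Chern classes of $A$ and $\sE$. These extend to $Z$, so $H(\theta)$ is surjective. Thus $\cG$ is admissible.

It remains to find the summand. Put
\[
 K=f_*\C_{Z_0}[\dim Z_0],\qquad c=m^2-\tbinom{m+\epsilon}{2},
\]
so that $\Phi\cG=K[-c]$. By (P3), $K$ is a sum of complexes $IC_t[-j]$, with $t\geq m$. The fiber of $Z_0$ over a point of $S_t$ is $Gr(m,t)$. So the top degree of the stalk of $K$ there is $\delta(t)-\dim S_t$, where
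\[
 \delta(t)=2m(t-m)+\tbinom{m+\epsilon}{2}-\tbinom{t+\epsilon}{2}.
\]
We have $\delta(t+1)-\delta(t)=2m-t-\epsilon$. Therefore $\delta$ takes its maximum at $t=2m-\epsilon$ and $t=2m+1-\epsilon$, and one of these is $r$. The maximum is
\[
 \delta(2m-\epsilon)=m-2m\epsilon+\tbinom{m+\epsilon}{2}=c;
\]
indeed both sides equal $\binom m2$ if $\epsilon=1$, and $\binom{m+1}{2}$ if $\epsilon=0$.

It follows that every summand $IC_t[-j]$ of $K$ has $j\leq\delta(t)\leq c$. If $t\neq r$, the stalk of such a summand along $S_r$ lies in degrees strictly less than $c-\dim S_r$. But the stalk of $K$ along $S_r$ is nonzero in degree $c-\dim S_r$. Hence $IC_r[-c]$ is a summand of $K$. By the symmetry in (P3), so is $IC_r[c]$. Therefore $IC_r$ is a summand of $K[-c]=\Phi\cG$.
\end{proof}

\begin{remark}
In types B and C with $q=1$, the varieties $Z$ and $Z_0$ have the same fiber over the point $\sF\in\Lambda$. The composite of the surjection $M(\Psi\cG)\to M(\Phi\cG)$ with the map to the stalk at $\sF$ is therefore bijective, so both maps are bijective. Hence for $p=q=1$ the space $M_w$ is the stalk of $I_w$ at $\sF$, and its Poincar\'e polynomial is a Kazhdan--Lusztig polynomial.
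\end{remark}

\subsection{Moving the flag $F_\bullet$}

The remaining Schubert varieties in $\Lambda$ are swept out from those just considered.

\begin{lemma}\label{l.orbits}
Let $\Sigma\subseteq\Lambda$ be a $P$-orbit closure. Then one of the following holds.
\begin{enumerate}
\item $\Sigma$ is the closure of $S_r$, for some $\sF$ and $r$ as above.
\item There are a parabolic subgroup $P\subset P'\subseteq\widehat P$ with $P'/P\cong\PP^1$, and a $P$-orbit closure $\Sigma'$, such that the action map $P'\times^P\Sigma'\to\Sigma$ is birational.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\overline\sV=\sF_q^\perp/\sF_q$, and let $\overline G$ be the image of $\widehat P$ in its similitude group. Then $P$ is the preimage of a Borel subgroup $\overline B\subseteq\overline G$. Each $\sE\in\Lambda$ determines a maximal isotropic subspace $\overline\sE\subset\overline\sV$, the image of $\sE\cap\sF_q^\perp$.

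Choose $\sE$ in the dense orbit of $\Sigma$. A basis adapted to both $\sE$ and $\sF_q$ gives an orthogonal splitting $\sV=\overline\sV\oplus\sV'$, with $\sF_q\subset\sV'$ and $\sE=\overline\sE\oplus(\sE\cap\sV')$. This shows that the stabilizer of $\sE$ in $\widehat P$ maps onto the stabilizer of $\overline\sE$ in $\overline G$. So the $P$-orbits in $\widehat P\cdot\sE$ are the preimages of the Schubert cells in $\overline G\cdot\overline\sE$.

A Schubert variety of positive dimension is the birational image of $\overline P{}'\times^{\overline B}\overline\Sigma{}'$, for some minimal parabolic $\overline P{}'$ and some smaller Schubert variety $\overline\Sigma{}'$. Taking preimages and closures gives (2).

Otherwise $\overline\sE$ is fixed by $\overline B$, so $\overline\sE=\sF/\sF_q$ for a $P$-stable $\sF$. Put $i=\dim(\sE\cap\sF_q)$ and $r=i+q-1$. The $P$-orbit of $\sE$ is then the subset of $S_r$ on which the intersection with $\sF_q$ has its least possible dimension $i$. This subset is open in $S_r$, which gives (1).
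\end{proof}

\begin{proposition}\label{p.grass}
For every $P$-orbit closure $\Sigma\subseteq\Lambda$, the complex $IC_\Sigma$ is a summand of $\Phi\cG$ for some admissible $\cG$. In particular, it is Lefschetz.
\end{proposition}

\begin{proof}
We use induction on $\dim\Sigma$. By Lemma~\ref{l.half}, we may assume we are in case (2) of Lemma~\ref{l.orbits}. Choose an admissible $\cG$ such that $IC_{\Sigma'}$ is a summand of $\Phi\cG$.

For $S=\Lambda$ or $S=N$, the action map $\mu\colon P'\times^PS\to S$ is a $\PP^1$-bundle. A $P$-equivariant complex $K$ on $S$ induces a $P'$-equivariant complex $\widetilde K$ on $P'\times^PS$. We shift it by $[1]$, so that $\widetilde K$ is perverse when $K$ is. Put $bK=\mu_*\widetilde K$, regarded as $P$-equivariant.

Since $s$ is $P'$-invariant, both $K\mapsto\widetilde K$ and $b$ commute with $\Psi$, $\Phi$, and $\theta$. On $\Lambda$ we have $b\C=\C[1]\oplus\C[-1]$, and there is a natural isomorphism
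\[
 H(bK)\cong H_P^*(\mathrm{pt})\otimes_{H_{P'}^*(\mathrm{pt})}H(K)[1].
\]
Thus the two conditions on $\Psi$ and $\theta$ in the definition of admissibility hold for $b\cG$. They also hold for its summands.

We claim that $b\cG$ is perverse. If not, (P2) shows that the simple perverse sheaf $\widetilde\cG$ is pulled back by $\mu$. Then $\widetilde{\Phi\cG}=\Phi\widetilde\cG$ is also pulled back by $\mu$, so its cohomology sheaves are constant along the fibers. The same holds for its summand $\widetilde{IC_{\Sigma'}}$. The support $P'\times^P\Sigma'$ of this summand is therefore a union of fibers of $\mu$. This contradicts the birationality of $P'\times^P\Sigma'\to\Sigma$.

By (P3), $b\cG$ is thus a sum of simple perverse sheaves $\cG_i$, each of them admissible. Birationality and (P3) also show that $IC_\Sigma$ is a summand of $b\,IC_{\Sigma'}$, and hence of $b\Phi\cG=\bigoplus\Phi\cG_i$. Since $\operatorname{End}(IC_\Sigma)=\C$, it is a summand of one of the $\Phi\cG_i$.
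\end{proof}

\subsection{Adding the flag $E_\bullet$}

The last step uses the second bundle in \eqref{e.ample}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Proposition~\ref{p.grass} is the case $p=1$, so assume $p\geq2$. On $Y$, we now take
\[
 N=\Hom(\sE_1/\sE_p,\sE_1),
\]
and let $s$ be the trace of the induced endomorphism of $\sE_1$. Then $N_X^*=\Hom(E_1,E_1/E_p)$ is ample.

Let $Z=Y\times_\Lambda Y$. Write its points as pairs of flags $(A_\bullet,\sE_\bullet)$ with $A_1=\sE_1$, and let $h$ and $f$ be the first and second projections. Consider the subbundle
\[
 Q=\sum_{j=2}^p\Hom(\sE_1/\sE_j,A_j)\subseteq f^*N .
\]
It has a filtration with quotients $\Hom(\sE_{j-1}/\sE_j,A_j)$. So its rank is $e=\sum_{j=2}^p(n+1-j)$, which is also the relative dimension of $\rho\colon Y\to\Lambda$. The trace vanishes on $\Hom(\sE_1/\sE_j,A_j)$ exactly when $A_j\subseteq\sE_j$. Hence $Z_0$ is the diagonal of $Z$.

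Put $K=IC_{Y_w}$ and $\cG=g_*\tau^*h^*K[2e]$. Lemma~\ref{l.compute} gives
\[
 \Psi\cG=f_*h^*K=\rho^*\rho_*K,\qquad \Phi\cG=K .
\]
The map $H(\theta)$ is restriction to the diagonal. It is surjective, because $h^*$ is a right inverse. By (P3), $\rho_*K$ is a sum of complexes $IC_\Sigma[e-k]$ with $k\geq0$. So $\Psi\cG$ is Lefschetz, by Proposition~\ref{p.grass} and Lemma~\ref{l.formal}(2) and (3).

The complex $\cG$ need not be perverse. However, $h\tau$ is smooth of relative dimension $2e$, with connected fibers, so $\tau^*h^*K[2e]$ is a simple perverse sheaf. Thus $\cG=\bigoplus\cG^j[-j]$, where the $\cG^j$ are perverse and $\cG^j\cong\cG^{-j}$. Since
\[
 K=\bigoplus_j(\Phi\cG^j)[-j]
\]
is indecomposable, exactly one $\Phi\cG^j$ is nonzero. By symmetry it is the one with $j=0$, so $K=\Phi\cG^0$.

As $\cG^0$ is a summand of $\cG$, the complex $\Psi\cG^0$ is Lefschetz, and $H(\theta)$ is surjective for $\cG^0$. Proposition~\ref{p.transfer} now shows that $K$ is Lefschetz.
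\end{proof}

\section{An application to Prym varieties}\label{s.prym}

Let $\varphi\colon\widetilde C\to C$ be a connected \'etale double cover of a nonsingular projective curve of genus $g\geq2$. The line bundles $B$ on $\widetilde C$ with $\Nm B=\omega_C$ form two translates of the Prym variety, of dimension $g-1$, distinguished by the parity of $h^0(B)$. Let $X$ be one of them. Fix points $x,y\in\widetilde C$ with $\varphi(x)\neq\varphi(y)$.

We use Mumford's construction \cite{mu}, as globalized in \cite{dp}. Let $\mathscr B$ be a Poincar\'e bundle on $X\times\widetilde C$, trivial along $X\times\{x\}$, and let $\gamma$ be the projection to $X$. Given $p$ and $q$, choose an effective divisor on $C$ of large degree, which contains $\varphi(x)$ with multiplicity at least $q$ and avoids $\varphi(y)$. Let $D$ be its pullback to $\widetilde C$. Put
\begin{gather*}
 V=\gamma_*\bigl(\mathscr B(D)/\mathscr B(-D)\bigr),\\
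 E_{i+1}=\gamma_*\mathscr B(D-iy),\qquad F_{j+1}=\gamma_*\bigl(\mathscr B(-jx)/\mathscr B(-D)\bigr),
\end{gather*}
for $0\leq i<p$ and $0\leq j<q$. The sum of the residues of the norm is a nondegenerate quadratic form on $V$, with values in a line bundle. The subbundles $E_1$ and $F_1$ are maximal isotropic, and at $B\in X$ we have
\[
 E_{i+1}\cap F_{j+1}=H^0(\widetilde C,B(-jx-iy)).
\]

The Picard bundle $E_1$ has ample dual \cite[Lemma~2.2]{fl}. The bundles $V/F_q$ and $E_1/E_p$ have filtrations whose quotients are restrictions of $\mathscr B$ to slices $X\times\{z\}$, and these are numerically trivial. So both bundles in \eqref{e.ample} are iterated extensions of ample bundles, and \eqref{e.ample} holds. Corollary~\ref{c.connected} gives the following.

\begin{theorem}
Every degeneracy locus $\Omega_w\subseteq X$ of these two flags is nonempty if $\ell(w)\leq g-1$, and connected if $\ell(w)<g-1$. \qed
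\end{theorem}

Loci of this kind with conditions at both points are studied in \cite{je}. For one point, take $\mathbf a=(0\leq a_0<\cdots<a_r)$, and let $X$ be the component on which $h^0(B)\equiv r+1\pmod 2$. The \define{pointed Prym--Brill--Noether locus} of \cite{ta} is
\[
 V^{\mathbf a}=\{B\in X\,|\,h^0(B(-a_ix))\geq r+1-i\text{ for }0\leq i\leq r\}.
\]

\begin{corollary}\label{c.prym}
If $a_0+\cdots+a_r<g-1$, then $V^{\mathbf a}$ is connected. If moreover $(C,\varphi,x)$ is general, then $V^{\mathbf a}$ is irreducible.
\end{corollary}

\begin{proof}
Take $p=1$ and $q=a_r+1$. The conditions $\dim(\sE\cap\sF_{a_i+1})\geq r+1-i$ define a Schubert variety of codimension $\sum a_i$ in $\Lambda$, and its degeneracy locus is $V^{\mathbf a}$. So $V^{\mathbf a}$ is connected. For a general triple it has the expected dimension and is normal \cite[Theorems~1 and~2]{ta}, so it is irreducible.
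\end{proof}

\end{document}
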